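\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf Global Carleman Estimates for the Ginzburg--Landau Equation with Arbitrary Dispersion}
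\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dou, Liao and Zhu proved a global Carleman estimate for the cubic operator
$y_t-(1+ib)\Delta y+(1+ic)|y|^2y$ in a bounded domain of $\R^n$, $n=2,3$, when $|b|<1$ and $c$ is close to $b$. They left open whether this restriction can be removed. We prove that for $n=2$ the estimate holds for all real $b$ and $c$. For $n=3$, the part that controls $|y|^2$, $|\nabla y|^2$ and $|y|^4$ holds for all $b$ and $c$, and the whole estimate holds if and only if the equation has no singular weak solution. This is the case when $|b|\le2\sqrt2$ or $1+bc+\sqrt3|b-c|>0$. From a computer-assisted theorem of Dahne and Figueras we deduce that it is not always the case. We also treat boundary observation and the state observation problem.
\end{abstract}

\noindent{\bf Key Words}. Ginzburg--Landau equation, Carleman estimate, partial regularity, conditional stability.

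\medskip
\noindent{\bf 2020 Mathematics Subject Classification}. 35Q56, 93B07, 35B60.

\section{Introduction}

Fix $T>0$ and a bounded domain $\Omega\subset\R^n$, $n=2,3$, with $C^4$ boundary $\Gamma$ and outer normal $\nu$. Given nonempty open sets $\omega\subset\Omega$ and $\Gamma_0\subset\Gamma$, write
\[
Q=(0,T)\times\Omega,\quad \Sigma=(0,T)\times\Gamma,\quad Q_\omega=(0,T)\times\omega,\quad \Sigma_0=(0,T)\times\Gamma_0 .
\]
We study the Ginzburg--Landau operator
\begin{equation}\label{op}
\cF y=\cP y+\gamma|y|^2y,\qquad \cP y=y_t-a\Delta y,\qquad a=1+ib,\quad\gamma=1+ic,
\end{equation}
where the real numbers $b$ and $c$ are the dispersion coefficients.

The equation $\cF y=0$ is a basic amplitude equation for dissipative waves. It has global weak solutions for all $b,c$, but for $n=3$ their smoothness is known only in part of the $(b,c)$-plane \cite{DGL}. Their partial regularity was studied by Yan \cite{Yan}. Self-similar singularities were found numerically by Plech\'a\v c and \v Sver\'ak \cite{PS}. For the equation without nonlinear damping they were constructed by Dahne and Figueras \cite{DF}; see also \cite{DS}.

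Global Carleman estimates for parabolic operators go back to Fursikov and Imanuvilov \cite{FI}. For the linear operator $\cP$ they are due to Fu \cite{Fu} and to Rosier and Zhang \cite{RZ}, and dynamic boundary conditions are treated in \cite{CMM}. If one applies them to \eqref{op} by regarding $|y|^2$ as a potential, the Carleman parameter has to grow with the size of $y$. Dou, Liao and Zhu \cite{DLZ} obtained an estimate for $\cF$ itself, with parameters independent of $y$, under the hypothesis
\begin{equation}\label{old}
|b|<1,\qquad |c-b|<\tfrac18(1+bc).
\end{equation}
They expected this hypothesis to be technical \cite[Remark 2.1]{DLZ}. More recently, Duan, Liu and Zhang \cite{DuLZ} proved quantitative unique continuation with no restriction on the dispersion, but for the linear equation only. We know of no Carleman estimate for $\cF$ beyond the range \eqref{old}.

In this paper we determine how far \eqref{old} can be removed. In dimension two it can be dropped. In dimension three it can be dropped for the three terms of the estimate that appear in the energy identity. For the other four terms it is replaced by a necessary and sufficient condition: the absence of singular weak solutions. This condition holds in an unbounded region containing \eqref{old}, and fails for some $(b,c)$.

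The proof in \cite{DLZ} puts the cubic term into a pointwise weighted identity, and \eqref{old} gives the resulting terms a good sign. We use only that $\Re a$ and $\Re\gamma$ are positive. We cut $Q$ into cells on which the weight is essentially constant. Where $y$ is small at the scale of the cell, we use a weighted $L^4$ estimate for the \emph{linear} operator (Proposition \ref{quartic}). Where $y$ is not small, partial regularity and unique continuation show that either $\cF y$ is not small nearby, or $y$ is not small at a place where the weight is much larger. The contribution of such cells can therefore be absorbed.

Section \ref{s2} contains the statements. The Carleman estimates are proved in Section \ref{s3}. Section \ref{s4} deals with the necessity and the range of the regularity condition, and Section \ref{s5} with state observation.

\section{Global Carleman estimates for Ginzburg--Landau operators}\label{s2}

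We use the weights of \cite{DLZ}, which are built from the following classical functions.

\begin{lemma}[\cite{FI}; see {\cite[Lemmas 2.1 and 2.2]{DLZ}}]
There are $\psi_1,\psi_2\in C^4(\overline\Omega)$, positive in $\Omega$, such that
\[
\psi_1=0\text{ on }\Gamma,\quad |\nabla\psi_1|>0\text{ on }\overline\Omega\setminus\omega;\qquad
\psi_2=0\text{ on }\Gamma\setminus\Gamma_0,\quad|\nabla\psi_2|>0\text{ on }\overline\Omega .
\]
\end{lemma}

For $\lambda,\mu>1$ and $j=1,2$, set
\[
\varphi_j=\frac{e^{\mu\psi_j(x)}}{t(T-t)},\qquad
\ell_j=\lambda\,\frac{e^{\mu\psi_j(x)}-e^{2\mu\|\psi_j\|_{C(\overline\Omega)}}}{t(T-t)},\qquad\theta_j=e^{\ell_j}.
\]
We split the left-hand side of the estimates in \cite{DLZ} into an energy part and a higher order part:
\begin{align*}
\cE_j(y)&=\lambda\mu^2\int_Q\theta_j^2\varphi_j\big(\lambda^2\mu^2\varphi_j^2|y|^2+|\nabla y|^2+\lambda\varphi_j|y|^4\big)\,dxdt,\\
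\cH_j(y)&=\int_Q\theta_j^2\Big(\frac{|y_t|^2}{\lambda\varphi_j}+\frac{|\Delta y|^2}{\lambda\varphi_j}+|y|^6+|y|^2|\nabla y|^2\Big)dxdt .
\end{align*}
The observation terms are
\[
\cO_1(y)=\lambda^2\mu^2\int_{Q_\omega}\theta_1^2\varphi_1^2\big(\lambda\mu^2\varphi_1|y|^2+|y|^4\big)dxdt,\qquad
\cO_2(y)=\lambda\mu\int_{\Sigma_0}\theta_2^2\varphi_2|\partial_\nu y|^2d\Gamma dt .
\]
We call $y$ \emph{admissible} if $y\in C([0,T];L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$, $\cF y\in L^2(Q)$, and either $y=0$ or $\partial_\nu y=0$ on $\Sigma$, in the variational sense. In the Dirichlet case $\partial_\nu y$ is defined by Green's formula. That is, $\cF(y1_\Omega)=(\cF y)1_\Omega+a\,\partial_\nu y\,d\Gamma$.

The following condition depends only on $n$, $b$ and $c$.

\begin{condition}\label{R}
Every distributional solution $u\in L^\infty(I;L^2(B))\cap L^2(I;H^1(B))$ of $\cF u=0$ in an open cylinder $I\times B\subset\R\times\R^n$ is locally bounded.
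\end{condition}

\begin{theorem}\label{T1}
Let $b,c\in\R$. There are $\mu_1,C>0$ such that for each $\mu\ge\mu_1$ there is $\lambda_1(\mu)$ with the following property. For all $\lambda\ge\lambda_1(\mu)$ and all admissible $y$,
\begin{equation}\label{main1}
\cE_1(y)\le C\Big(\int_Q\theta_1^2|\cF y|^2dxdt+\cO_1(y)\Big).
\end{equation}
If Condition \ref{R} holds, then moreover
\begin{equation}\label{main2}
\cE_1(y)+\cH_1(y)\le C\Big(\int_Q\theta_1^2|\cF y|^2dxdt+\cO_1(y)\Big).
\end{equation}
\end{theorem}

Here and below, $C$ may depend on $\Omega,T,\omega,\Gamma_0,\psi_j,b,c$, but not on $\lambda$, $\mu$ or $y$. Further dependence is shown by subscripts.

\begin{theorem}\label{T2}
Both assertions of Theorem \ref{T1} hold with $\cE_2,\cH_2,\theta_2,\cO_2$ in place of $\cE_1,\cH_1,\theta_1,\cO_1$, for all admissible $y$ with $y=0$ on $\Sigma$ and $\partial_\nu y\in L^2(\Sigma_0)$.
\end{theorem}

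Without Condition \ref{R}, no term of $\cH_1$ can be added to \eqref{main1}.

\begin{theorem}\label{T3}
Suppose that Condition \ref{R} fails, and fix any $\lambda,\mu>1$.
\begin{itemize}
\item[\rm(i)] There is an admissible $y\in L^4(Q)$, compactly supported in $Q$, such that $\cF y\in C_c^\infty(Q)$ and each of the four terms of $\cH_j(y)$ is infinite, $j=1,2$.
\item[\rm(ii)] For either boundary condition, there is no constant $C$ such that \eqref{main2} holds for all admissible $y\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega))$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T4}
{\rm(i)} If $n=2$, Condition \ref{R} holds for all $b,c\in\R$.

{\rm(ii)} If $n=3$, it holds when $|b|\le2\sqrt2$ or $1+bc+\sqrt3\,|b-c|>0$.

{\rm(iii)} If $n=3$, there are $b_0,c_0>0$ such that it fails for $b=b_0$ and all $c<-c_0$.
\end{theorem}

\begin{remark}
Estimate \eqref{main2} is that of \cite[Theorem 2.1]{DLZ}, whose operator is a constant multiple of $\cF$. Our assumption on $\Gamma$ is implicit there, since $\Gamma$ is a regular level set of $\psi_1\in C^4$. In \cite[Theorem 2.2]{DLZ} the boundary integrand carries the bounded factor $\partial_\nu\psi_2$. We prove the form without this factor, which is the one needed for state observation.
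\end{remark}

\begin{remark}
The region in Theorem \ref{T4}(ii) comes from the classical a priori estimates of \cite{DGL}. Part (iii) is the only statement that relies on the computer-assisted work \cite{DF}. We do not locate the exact boundary of the set of $(b,c)$ for which Condition \ref{R} holds when $n=3$.
\end{remark}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{s3}

We treat $j=1,2$ together and drop the index $j$. Put $\tau=\lambda\mu\varphi$, so that $\nabla\ell=\tau\nabla\psi$. We always take $\lambda$ larger than a threshold that depends on $\mu$ and on the constants fixed so far, but not on $y$. A norm without subscript is an $L^2$ norm. For $z=(t,x)$ we write
\[
D_r(z)=(t-r^2,t+r^2)\times B_r(x),\qquad D_r=D_r(0).
\]
For a cylinder $D$, let $W(D)=H^1_tL^2_x\cap L^2_tH^2_x$. Recall that $W(D)\subset L_t^\infty H_x^1\subset L^\infty_tL^6_x$.

\subsection{Reflection and localization}

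Let $\Omega'$ be a thin open neighbourhood of $\overline\Omega$. For $x$ near $\Gamma$, let $x^*$ be its mirror image along the normal through $x$. Put $\hat x=x$ on $\overline\Omega$ and $\hat x=x^*$ on $\Omega'\setminus\overline\Omega$, and write $\hat z=(t,\hat x)$. On $\Gamma$ the differential of $x\mapsto x^*$ is orthogonal. Hence $x\mapsto\hat x$ is locally $2$-Lipschitz, and it pulls the Euclidean metric back to a Lipschitz metric $g$ on $\Omega'$ that is Euclidean on $\overline\Omega$.

Extend $y$ outside $\Omega$ by $\tilde y(z)=-y(\hat z)$ in the Dirichlet case and by $\tilde y(z)=y(\hat z)$ in the Neumann case. Extend $f=\cF y$ in the same way. Changing variables in the weak formulation gives
\begin{equation}\label{ext}
\tilde y_t-a\Delta_g\tilde y+\gamma|\tilde y|^2\tilde y=\tilde f\qquad\text{in }(0,T)\times\Omega'.
\end{equation}
For functions satisfying the boundary condition, this extension preserves the class $W$.

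Extend $\psi$ to $\Omega'$ as a $C^4$ function, not by reflection. Shrinking $\Omega'$, we have $|\nabla\psi|\ge p_0>0$ on $\Omega'\setminus\omega_1$, where $\omega_1\Subset\omega$ is open if $j=1$, and $\omega_1=\emptyset$ if $j=2$. If $j=1$, then $\psi<0$ outside $\overline\Omega$, and so
\begin{equation}\label{fold}
\theta(z)\le\theta(\hat z).
\end{equation}
If $j=2$, then $\partial_\nu\psi<0$ on $\Gamma\setminus\Gamma_0$. So there is a compact set $\Gamma_1\subset\Gamma_0$ with $\partial_\nu\psi\le-1/C$ on $\Gamma\setminus\Gamma_1$. In this case \eqref{fold} holds whenever the boundary point nearest to $x$ is not in $\Gamma_1$.

Direct differentiation gives
\begin{equation}\label{der}
|\nabla\tau|\le C\mu\tau,\quad|\tau_t|+|\ell_t|+|\nabla\ell_t|\le\frac{C_\mu\tau^2}\lambda,\quad|\ell_{tt}|\le\frac{C_\mu\tau^3}{\lambda^2},\quad t(T-t)\,\tau\ge\frac\lambda{C_\mu}.
\end{equation}
For $z=(t,x)\in(0,T)\times\overline\Omega$ and $\zeta=(s,\xi)$, put
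\[
\Phi_z\zeta=\Big(t+\frac s{\tau(z)^2},\,x+\frac\xi{\tau(z)}\Big),\qquad
\Lambda_z(\zeta)=\frac{\ell_t(z)}{\tau(z)^2}\,s+\nabla\psi(x)\cdot\xi .
\]
The coefficient of $s$ in $\Lambda_z$ is at most $C_\mu/\lambda$ in modulus. By \eqref{der} and Taylor's formula, for $\zeta\in D_{4\tau(z)^{1/4}}$ we have $\Phi_z\zeta\in(0,T)\times\Omega'$ and
\begin{equation}\label{slow}
\tfrac12\le\tau(\Phi_z\zeta)/\tau(z)\le2,\qquad|\ell(\Phi_z\zeta)-\ell(z)-\Lambda_z(\zeta)|\le1 .
\end{equation}

Choose a maximal family of points $z_k=(t_k,x_k)\in(0,T)\times\overline\Omega$ such that the cylinders $D_{r_k/4}(z_k)$ are disjoint, where $r_k^{-1}=\tau_k=\tau(z_k)$. By \eqref{slow}, the \emph{cells} $D_{r_k}(z_k)$ cover $(0,T)\times\overline\Omega$. Comparing volumes, for every $z$ and $R\ge1$ we get
\begin{equation}\label{overlap}
\#\{k:\ z\in D_{Rr_k}(z_k),\ R\le2\tau_k^{1/4}\}\le CR^{n+2}.
\end{equation}
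Write $\Phi_k=\Phi_{z_k}$, $\Lambda_k=\Lambda_{z_k}$ and
\[
y_k=r_k\,\tilde y\circ\Phi_k,\qquad f_k=r_k^3\,\tilde f\circ\Phi_k,\qquad m_k=\theta(z_k)^2\tau_k^{4-n}.
\]
Let $G\ge0$ be a function on $Q$, let $0\le d\le6$, and put $G_k(\zeta)=r_k^d\,G(\widehat{\Phi_k\zeta})$. For fixed $R$, \eqref{slow} and \eqref{overlap} give
\begin{equation}\label{sum}
\int_Q\theta^2\tau^{6-d}G\le C\sum_km_k\int_{D_1}G_k,\qquad
\sum_km_k\int_{D_R}G_k\le C_R\int_Q\theta^2\tau^{6-d}G .
\end{equation}
For instance, $|y_k|^4$ corresponds to $d=4$ and $|f_k|^2$ to $d=6$. Taking $G=1$ and $d=0$ shows that $\sum_km_k<\infty$.

\subsection{Weighted estimates for the linear operator}

Let $\cW$ be the class of functions $w$ that belong to $W(I\times\Omega)$ for all $I\Subset(0,T)$, satisfy the boundary condition, and have
\[
\|w\|_*:=\sup_k\|w_k\|_{W(D_1)}<\infty,\qquad w_k=r_k\,\tilde w\circ\Phi_k .
\]
By \eqref{sum}, $\theta(\tau^2|w|+\tau|\nabla w|+|\nabla^2w|+|w_t|)\in L^2(Q)$ for $w\in\cW$. Put
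\[
\cI(w)=\int_Q\theta^2\big(\tau^3|w|^2+\tau|\nabla w|^2+\tau^{-1}(|w_t|^2+|\nabla^2w|^2)\big).
\]
The next lemma is the linear Carleman estimate of \cite{Fu,RZ}. We include a proof, based on the splitting in \cite{Fu}, to cover the Neumann condition for every $b$. The reflection plays the role of the second weight in \cite{FI}.

\begin{lemma}\label{lin}
For $\mu\ge\mu_1$, large $\lambda$ and $w\in\cW$, we have $\mu\cI(w)\le C(\|\theta\cP w\|^2+\cO(w))$. If $j=2$, the same bound holds for $\int_\Sigma\theta^2\tau|\partial_\nu w|^2$.
\end{lemma}

\begin{proof}
Using cut-offs in $t$ with derivative $O(1/(t(T-t)))$, we may assume that $w$ vanishes near $t=0,T$. If $j=2$, let $u=w$ and work in $\Omega$. If $j=1$, let $u=\chi_0\tilde w$, where $\chi_0\in C_c^\infty(\Omega')$ equals $1$ near $\overline\Omega$. In that case all operators and integrals applied to $u$, including $\cP$ and $\cI$, are taken in $(\Omega',g)$.

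Maximal $L^2$ regularity, applied to $\tau^{-1/2}\theta u$, bounds $\cI(u)$ by $C\int\theta^2(\tau^{-1}|\cP u|^2+\tau|\nabla u|^2+\tau^3|u|^2)$. Integration by parts gives $\int\theta^2\tau|\nabla u|^2\le C\int\theta^2|u|(\tau|\Delta u|+\tau^2|\nabla u|)$. Hence
\begin{equation}\label{ell}
\cI(u)\le C\int\theta^2\big(\tau^3|u|^2+\tau^{-1}|\cP u|^2\big).
\end{equation}
Let $v=\theta u$, $-1/a=\alpha+i\beta$ and $Kv=-2\nabla\ell\cdot\nabla v-(\Delta\ell)v$. Then $-a^{-1}\theta\cP u=I_1+I_2$, where
\[
I_1=i\beta v_t-\alpha\ell_tv+\Delta v+|\nabla\ell|^2v,\qquad I_2=\alpha v_t-i\beta\ell_tv+Kv .
\]
We have $\Hess\ell=\mu\tau\,d\psi\otimes d\psi+O(\tau)$ and $\Delta\ell=q+O(\tau)$, where $q=\mu\tau|\nabla\psi|^2$ satisfies $|\nabla q|\le\tau^2$. Integrating by parts,
\begin{align*}
\Re(\Delta v,-2\nabla\ell\cdot\nabla v)&=\int\big(2\Hess\ell(\nabla v,\nabla\bar v)-\Delta\ell|\nabla v|^2\big)-\int_\Sigma\partial_\nu\ell\,|\partial_\nu v|^2,\\
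\Re(\Delta v,-(\Delta\ell)v)&=\int q|\nabla v|^2+O\Big(\int\tau^2|\nabla v||v|+\tau|\Delta v||v|\Big),\\
\Re(|\nabla\ell|^2v,Kv)&=2\int\Hess\ell(\nabla\ell,\nabla\ell)|v|^2 .
\end{align*}
The integral over $\Sigma$ is present only for $j=2$. Since $K$ is skew-symmetric, each remaining product in $\Re(I_1,I_2)$ vanishes or, after an integration by parts, is bounded by
\[
C\int\big((|\ell_{tt}|+\tau|\nabla\ell_t|)|v|^2+|\nabla\ell_t||\nabla v||v|\big)\le C\cI(u).
\]
Therefore
\[
\mu\int\theta^2\tau^3|\nabla\psi|^4|u|^2-\frac12\int_\Sigma\theta^2\tau\,\partial_\nu\psi\,|\partial_\nu u|^2\le C\|\theta\cP u\|^2+C\cI(u).
\]
For large $\mu$, this and \eqref{ell} prove the lemma for $u$. If $j=1$, \eqref{fold} gives $\|\theta\cP u\|^2\le C\int_Q\theta^2(|\cP w|^2+|w|^2+|\nabla w|^2)$, and the last two terms are absorbed.
\end{proof}

Lemma \ref{lin} controls only $\tau^3|w|^2$, whereas $\tau^2|w|^4$ can be as large as $\tau^4|w|^2$ when $\|w\|_*\approx1$. To recover the lost power we use two weights at once. Shifting the frequencies into the complex domain so as to avoid the zeros of the symbol is the classical way to construct fundamental solutions \cite[Section 7.3]{H}. Put $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$ and $\varrho=\langle\zeta\rangle^{-n-4}$.

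\begin{lemma}\label{two}
Let $\Lambda(s,\xi)=\kappa s+p\cdot\xi$, with $p_0\le|p|\le p_1$ and $|\kappa|\le p_0^2$. Let $u,H\in L^2(\R^{1+n})$ have compact support, and suppose that $\cP u=F_0+\dv F$ with $|F_0|+|F|\le H$. Then
\[
\|u\|_{L^2(D_4)}\le C_{p_0,p_1}\big(\|\varrho e^\Lambda H\|+\|\varrho H\|^{1/2}\|\varrho e^\Lambda H\|^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $\mathbf e=(\kappa,p)$. For $\sigma\in\{1,\frac12\}$, the symbol of $e^{\sigma\Lambda}\cP e^{-\sigma\Lambda}$ at $\eta=(\eta_0,\eta')$ is
\[
P_\sigma(\eta)=-a|p|^2\sigma^2+(2ia\,\eta'\cdot p-\kappa)\sigma+i\eta_0+a|\eta'|^2 .
\]
Since $|i\eta_0+a|\eta'|^2|\ge(|\eta_0|+|\eta'|^2)/C$, its real zero set $Z_\sigma$ is compact.

Let $\Pi$ be the orthogonal projection onto $\mathbf e^\perp$. We claim that $\Pi Z_1\cap\Pi Z_{1/2}=\emptyset$. Suppose that $\eta\in Z_1$ and $\eta+r\mathbf e\in Z_{1/2}$ with $r\in\R$. Then the roots of the quadratic polynomial $\sigma\mapsto P_\sigma(\eta)$ are $1$ and $\frac12-ir$. But the real part of the sum of the roots is $-\kappa\Re(1/a)/|p|^2\le1$. This contradiction proves the claim.

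Choose $\chi\in C_c^\infty(\R^{1+n})$ equal to $1$ near $\Pi Z_1$ and to $0$ near $\Pi Z_{1/2}$. Set
\[
M_1=\frac{1-\chi\circ\Pi}{P_1},\qquad M_{1/2}=\frac{\chi\circ\Pi}{P_{1/2}} .
\]
The multiplier $\chi\circ\Pi$ acts only within the hyperplanes $\{\Lambda=\text{const}\}$, so it commutes with $e^{\sigma\Lambda}$. Thus
\[
u=e^{-\Lambda}M_1(-i\partial)(e^\Lambda\cP u)+e^{-\Lambda/2}M_{1/2}(-i\partial)(e^{\Lambda/2}\cP u).
\]
The symbols $M_\sigma$ and $\eta'M_\sigma$ are bounded together with all their derivatives. Hence they act boundedly on $L^2(\varrho^2d\zeta)$, whose Fourier image is $H^{-n-4}$. The same $\chi$ serves for all nearby $\mathbf e$, so by compactness the bounds are uniform. Since $e^{\sigma\Lambda}\dv F=\dv(e^{\sigma\Lambda}F)-\sigma e^{\sigma\Lambda}p\cdot F$, we obtain
$\|u\|_{L^2(D_4)}\le C\|\varrho e^\Lambda H\|+C\|\varrho e^{\Lambda/2}H\|$. The Cauchy--Schwarz inequality finishes the proof.
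\end{proof}

\begin{proposition}\label{quartic}
For $\mu\ge\mu_1$, large $\lambda$ and $w\in\cW$,
\[
\int_Q\theta^2\tau^2|w|^4\le C\|w\|_*^2\big(\|\theta\cP w\|^2+\cO(w)\big)+C\cO(w).
\]
\end{proposition}

\begin{proof}
The cells with $x_k\in\omega_1$ contribute at most $C\cO(w)$. Let $x_k\notin\omega_1$. Put $h=\cP w$, $h_k=r_k^3\tilde h\circ\Phi_k$ and $R_k=\tau_k^{1/4}$. Take $\beta_k\in C_c^\infty(D_{R_k})$ equal to $1$ on $D_{R_k/2}$, with uniformly bounded derivatives.

Suppose first that $j=1$, and let $u=\beta_kw_k$. On $D_{R_k}$ the coefficients of the rescaled operator $\Delta_g$ differ from those of $\Delta$ by $O(\tau_k^{-3/4})$. Outside $D_{R_k/2}$ we have $1\le C\tau_k^{-1/2}\langle\zeta\rangle^2$. Hence $|\cP u|\le CH_k$, where
\[
H_k=1_{D_{R_k}}\langle\zeta\rangle^2\Big(|h_k|+\tau_k^{-1/2}\big(|w_k|+|\nabla w_k|+|\nabla^2w_k|\big)\Big).
\]
By \eqref{slow} and \eqref{overlap}, $\|w_k\|_{W(D_1(\zeta))}\le C\|w\|_*$ for all $\zeta\in D_{R_k}$. So $\|\varrho H_k\|\le C\|w\|_*$. Put $A_k=\|\varrho e^{\Lambda_k}H_k\|$. Interior parabolic regularity and Lemma \ref{two} give
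\[
\|w_k\|_{L^4(D_1)}\le C\big(\|w_k\|_{L^2(D_2)}+\|h_k\|_{L^2(D_2)}\big)\le C\big(A_k+\|w\|_*^{1/2}A_k^{1/2}\big).
\]
We use this when $A_k\le\|w\|_*$, and the bound $\|w_k\|_{L^4(D_1)}\le C\|w\|_*$ otherwise. In both cases
\begin{equation}\label{loc4}
\int_{D_1}|w_k|^4\le C\|w\|_*^2A_k^2 .
\end{equation}
Let $\Theta=\theta^2(|h|^2+\tau^3|w|^2+\tau|\nabla w|^2+\tau^{-1}|\nabla^2w|^2)$. By \eqref{slow} and \eqref{fold},
\[
m_kA_k^2\le C\int_{\Phi_k(D_{R_k})}\langle\Phi_k^{-1}z\rangle^{-2n-4}\,\Theta(\hat z)\,dz .
\]
For fixed $z$, the sum of these kernels over $k$ is bounded, by \eqref{overlap} with dyadic $R$. Hence $\sum_km_kA_k^2\le C(\|\theta h\|^2+\cI(w))$. We conclude by \eqref{sum}, \eqref{loc4} and Lemma \ref{lin}.

For $j=2$ we extend by zero instead, so that $\cP(w1_\Omega)=h1_\Omega+a\,\partial_\nu w\,d\Gamma$. For $x\in\Omega$ near $\Gamma$, with nearest boundary point $x'$, let
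\[
F(t,x)=-a\,\partial_\nu w(t,x')\big(1-\tau(t,x')|x-x'|\big)_+\,\nu(x'),
\]
and let $F=0$ elsewhere. The factor $\partial_\nu w(t,x')$ is constant along the normals. Therefore $a\,\partial_\nu w\,d\Gamma=F_0+\dv F$, where $F_0$ is supported in the same layer of width $1/\tau$ and $|F_0|\le C\tau|\partial_\nu w(t,x')|$. In particular,
\begin{equation}\label{layer}
\int_Q\theta^2\big(|F_0|^2+\tau^2|F|^2\big)\le C\int_\Sigma\theta^2\tau|\partial_\nu w|^2 .
\end{equation}
Let $1_k=1_Q\circ\Phi_k$. Repeat the argument with $u=\beta_kw_k1_k$ and with $H_k$ replaced by
\[
1_kH_k+1_{D_{R_k}}\big(r_k^3|F_0|+r_k^2|F|\big)\circ\Phi_k .
\]
The bound $\|\varrho H_k\|\le C\|w\|_*$ persists by the trace theorem. The $L^2(D_2)$ norms of $w_k$ and $h_k$ are controlled by the $L^2(D_4)$ norms of $w_k1_k$ and $h_k1_k$, so \eqref{loc4} holds. The new $H_k$ vanishes outside $\Phi_k^{-1}Q$, so \eqref{fold} is not needed in the summation. Lemma \ref{lin} bounds the additional term \eqref{layer}.
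\end{proof}

\subsection{Local estimates for weak solutions}

Consider
\begin{equation}\label{local}
u_t-aLu+\gamma|u|^2u=f,\qquad L=\dv(A\nabla\,\cdot\,)+\mathbf b\cdot\nabla,
\end{equation}
where $A(x)$ is real and symmetric, $\mathbf b(x)$ is real, and
\[
[L]:=\|A-I\|_\infty+\|\nabla A\|_\infty+\|\mathbf b\|_\infty\le\tfrac12 .
\]
A \emph{weak solution} is a distributional solution that lies locally in $L^\infty_tL^2_x\cap L^2_tH^1_x$. The scaling $u\mapsto ru(r^2t,rx)$, $f\mapsto r^3f(r^2t,rx)$ preserves the form of \eqref{local}, and does not increase $[L]$ if $r\le1$. By \eqref{ext}, $y_k$ is a weak solution in $D_R$ with source $f_k$ and $[L]\le CRr_k$.

\begin{lemma}\label{energy}
If $u$ is a weak solution in $D_R$ with $f\in L^2_tH^{-1}_x$, and $0<r<R$, then
\[
\|u\|_{L^\infty_tL^2_x(D_r)}^2+\int_{D_r}\big(|\nabla u|^2+|u|^4\big)\le C_{r,R}\Big(\min\Big\{1,\int_{D_R}|u|^2\Big\}+\|f\|^2_{L^2_tH^{-1}_x(D_R)}\Big).
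\]
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(D_R;[0,1])$ and $v=\chi u$. Then $v_t+\gamma|u|^2v=h$ with $h\in L^2_tH^{-1}_x$, and $|u|^2v\in L^1$. Mollify this identity and test it with $v^\e\min(1,M/|v^\e|)$, where $v^\e$ is the mollification of $v$. The real part of the time derivative term integrates to zero. Letting $\e\to0$ gives
\[
\int|u|^2|v|\min(|v|,M)\le C\|h\|_{L^2_tH^{-1}_x}\|v\|_{L^2_tH^1_x}.
\]
Letting $M\to\infty$, we find $u\in L^4_{\rm loc}$. We may therefore test \eqref{local} with $\chi^4u$, which gives
\[
\frac12\frac d{dt}\int\chi^4|u|^2+\frac14\int\chi^4|\nabla u|^2+\int\chi^4|u|^4\le C_\chi\int\chi^2|u|^2+C_\chi\|f(t)\|_{H^{-1}}^2 .
\]
Both bounds follow, since $C_\chi\chi^2|u|^2\le\frac12\chi^4|u|^4+\frac12C_\chi^2$.
\end{proof}

Together with the Aubin--Lions lemma, this yields a compactness property that needs no bound on the solutions.

\smallskip
\noindent{\bf(C)} \emph{Any sequence of weak solutions in $D_R$ with $[L]\to0$ and $f\to0$ in $L^2_tH^{-1}_x$ has a subsequence converging in $L^3_{\rm loc}$ to a weak solution of $\cF u=0$.}
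\smallskip

Next is an $\e$-regularity theorem of Caffarelli--Kohn--Nirenberg type \cite{CKN,Yan}. We prove the version we need by the compactness method of \cite{Lin}.

\begin{lemma}\label{eps}
There is $\e_0>0$ such that every weak solution in $D_2$ with $[L]\le\e_0$ and $E:=\int_{D_2}(|u|^2+|f|^2)\le\e_0$ satisfies $\|u\|^2_{W(D_1)}\le CE$.
\end{lemma}

\begin{proof}
Let $E(r)=r^{-n}\int_{D_r}|u|^2+r^{4-n}\int_{D_r}|f|^2$. We claim that there is $\sigma\in(0,\frac14)$ such that $E(\sigma)\le\sigma^{1/2}E(1)$ whenever $[L]$ and $E(1)$ are small enough.

Take solutions $u_l$ in $D_1$ with $[L_l]\to0$ and $0<E_l(1)\to0$, and put $v_l=E_l(1)^{-1/2}u_l$. By Lemma \ref{energy}, $v_l$ is bounded in $L^2_tH^1_x(D_{3/4})$, and $|u_l|^2v_l=O(E_l(1)^{1/4})$ in $L^{4/3}(D_{3/4})$. A subsequence therefore converges in $L^2(D_{3/4})$ to some $v$ with $\|v\|\le1$ and $\|\cP v\|\le1$. Then $\|v\|_{L^\infty_tL^6_x(D_{1/2})}\le C$, so along this subsequence
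\[
\limsup E_l(\sigma)/E_l(1)\le C\sigma^{2-n/3}+\sigma^{4-n}\le C\sigma .
\]
The claim follows by contradiction once $C\sigma<\sigma^{1/2}$.

Iterate the claim around each point of $D_{3/2}$ and use Lemma \ref{energy}. For almost every $|t|<9/4$, the function $V=|u(t)|^21_{B_{3/2}}$ then satisfies
\[
\int_{B_r(x)}V\le CEr^{n-3/2}\qquad\text{for all }x\text{ and }r .
\]
A dyadic decomposition of the Bessel kernel gives $\|(1-\Delta)^{-1}V\|_\infty\le CE$. By Schur's test, $V^{1/2}(1-\Delta)^{-1}V^{1/2}$ has norm at most $CE$ on $L^2$. Equivalently,
\begin{equation}\label{form}
\int V|\phi|^2\le CE\|\phi\|_{H^1}^2\qquad\text{for }\phi\in H^1(\R^n).
\end{equation}

Let $\partial^h$ be a spatial difference quotient, and let $\chi\in C_c^\infty(D_{5/4})$ equal $1$ on $D_1$. Apply $\partial^h$ to \eqref{local} and test with $\chi^2\partial^hu$. Since
\[
|\partial^h(|u|^2u)|\le C\big(|u|^2+|u(\cdot+h)|^2\big)|\partial^hu|,
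\]
the cubic term is at most $CE\|\chi\partial^hu\|^2_{L^2_tH^1_x}$ by \eqref{form}. It is absorbed for small $\e_0$. In the terms with $f$ and $\mathbf b\cdot\nabla u$, move $\partial^h$ onto the test function. Letting $h\to0$, we get $\|u\|^2_{L^\infty_tH^1_x\cap L^2_tH^2_x(D_1)}\le CE$. The equation then bounds $u_t$.
\end{proof}

Let $u$ be a weak solution of $\cF u=0$, and let $S$ be the relatively closed set of points near which $u$ is not essentially bounded. Off $S$, $u$ is smooth by bootstrapping. If $u\in L^\infty_tH^1_x$ near a point, then $\cP(\chi u)\in L^\infty_tL^2_x$ for a cut-off $\chi$. As $\|e^{ta\Delta}\|_{L^2\to L^\infty}\le Ct^{-n/4}$, that point is not in $S$. So Lemma \ref{eps} and H\"older's inequality show that, for $z\in S$ and all small $r$,
\begin{equation}\label{sing}
\int_{D_r(z)}|u|^2\ge\frac{r^n}C,\qquad\int_{D_r(z)}|u|^4\ge\frac{r^{n-2}}C .
\end{equation}
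Since $u\in L^4_{\rm loc}$, we obtain the following, using Vitali's covering lemma when $n=3$ (cf.\ \cite{CKN,Yan}).

\smallskip
\noindent{\bf(S)} \emph{If $n=2$, $S$ is empty. If $n=3$, $S$ has one-dimensional Hausdorff measure zero.}
\smallskip

We now combine partial regularity with unique continuation, in the spirit of \cite{ESS}.

\begin{lemma}\label{prop}
For every $\e>0$ there is $\e'>0$ with the following property. If $u$ is a weak solution in $D_5$, $B\subset B_4$ is a ball of radius $1$, and
\[
[L]+\|f\|^2_{L^2_tH^{-1}_x(D_5)}+\int_{(-25,25)\times B}|u|^4\le\e',
\]
then $\int_{D_4}|u|^2\le\e$.
\end{lemma}

\begin{proof}
Otherwise (C) gives a weak solution of $\cF u=0$ in $D_5$ that vanishes on $(-25,25)\times B$ for some ball $B\subset B_4$, but not on $D_4$. By (S), almost every $t_0$ is the midpoint of an interval $I$ such that $u$ is smooth on $\overline I\times\overline{B_4}$.

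Use the weights with $j=1$ on $I\times B_4$, with $\omega=B$ and $\mu$ fixed. Given $d>0$, choose $\chi\in C_c^\infty(B_4)$ equal to $1$ on $\{\psi\ge d\}$. Then $|\cP(\chi u)|\le C_u|\chi u|+C_{u,d}1_{\{\psi<d\}}$ and $\cO(\chi u)=0$. For large $\lambda$, Lemma \ref{lin} gives
\[
\int\theta^2|\chi u|^2\le C_{u,d}\sup_{\{\psi<d\}}\theta^2 .
\]
For fixed $x$ the weight is largest at $t=t_0$. Letting $\lambda\to\infty$, we find $u(t_0,x)=0$ wherever $\psi(x)>d$. Hence $u=0$ in $D_4$, a contradiction.
\end{proof}

Condition \ref{R} enters only through the next lemma.

\begin{lemma}\label{univ}
Assume Condition \ref{R}. If $[L]$ is small enough, every weak solution in $D_8$ with $f\in L^2$ satisfies
\[
\|u\|^2_{W(D_3)}+\int_{D_3}\big(|u|^6+|u|^2|\nabla u|^2\big)\le C\Big(1+\int_{D_8}|f|^2\Big).
\]
\end{lemma}

\begin{proof}
We first show that there is $\e_1>0$ such that, for weak solutions in $D_2$,
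\begin{equation}\label{smallf}
[L]+\int_{D_2}|f|^2\le\e_1\quad\Longrightarrow\quad\int_{D_1}|u|^6\le C .
\end{equation}
Otherwise there are solutions $u_l$ with $[L_l]+\|f_l\|\to0$ and $\|u_l\|_{L^6(D_1)}\to\infty$. By (C) and Condition \ref{R}, a subsequence converges to a locally bounded $u$. Cover $\overline{D_1}$ by finitely many $D_r(z)$ with $r^{-n}\int_{D_{2r}(z)}|u|^2<\e_0/2$. For large $l$, the rescaled Lemma \ref{eps} bounds $u_l$ in $L^6$ on each of them. This contradiction proves \eqref{smallf}.

For general $f$, extended by zero outside $D_8$, we use parabolic dyadic boxes $K$, with side $r_K\le1$ in space, length $r_K^2$ in time, and centre $z_K$. Fix a small $\e_2>0$, and call $K$ \emph{heavy} if $\int_K|f|^2>\e_2r_K^{n-4}$. The sizes of heavy boxes are bounded below, so each heavy box contains a minimal one. Minimal heavy boxes are disjoint, and $r_K^{n-4}$ is at least halved on passing to the parent box. Hence
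\[
\sum_{K\text{ heavy}}r_K^{n-4}\le2\sum_{K\text{ minimal}}r_K^{n-4}\le\frac2{\e_2}\int_{D_8}|f|^2 .
\]
Start with the boxes of size $1$ that meet $D_5$. Subdivide a box $K$ whenever $D_{2r_K}(z_K)$ meets a heavy box of the same size. This process stops. For a final box we have $r_K^{4-n}\int_{D_{2r_K}(z_K)}|f|^2\le C\e_2$, so \eqref{smallf} gives $\int_K|u|^6\le Cr_K^{n-4}$. Each heavy box causes a bounded number of subdivisions. Summing, we obtain $\int_{D_5}|u|^6\le C(1+\int_{D_8}|f|^2)$.

Linear interior regularity now bounds $u$ in $W(D_4)$. Finally, for a cut-off $\chi$ in $D_4$, integration by parts gives $\int\chi^2|u|^2|\nabla u|^2\le C\int_{D_4}|u|^3(|\Delta u|+|\nabla u|)$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

Let $y$ be admissible, and put
\[
f=\cF y,\qquad N=\int_Q\theta^2\tau^2|y|^4,\qquad\cR=\|\theta f\|^2+\cO(y).
\]
By \eqref{sum} and Lemma \ref{energy}, $N\le C\sum_km_k(1+\int_{D_2}|f_k|^2)<\infty$. The argument has five steps.

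\medskip
{\it Step 1. Good and bad cells.} Let $\delta\in(0,1)$ be small. Call $k$ \emph{good} if $\int_{D_8}(|y_k|^2+|f_k|^2)\le\delta^2$, and \emph{bad} otherwise. For good $k$, Lemma \ref{eps} gives
\begin{equation}\label{good1}
\|y_k\|^2_{W(D_4)}\le C\int_{D_8}\big(|y_k|^2+|f_k|^2\big)\le C\delta^2 .
\end{equation}
Consequently,
\begin{equation}\label{good2}
\int_{D_4}\big(|y_k|^6+|y_k|^2|\nabla y_k|^2\big)\le C\|y_k\|^4_{W(D_4)}\le C\int_{D_8}\big(|y_k|^4+|f_k|^2\big).
\end{equation}
Set
\[
Q_{\rm b}=Q\cap\bigcup_{k\text{ bad}}D_{3r_k}(z_k),\qquad\cB=\sum_{k\text{ bad}}m_k\Big(1+\int_{D_8}|f_k|^2\Big).
\]
By Lemma \ref{energy},
\begin{equation}\label{bad1}
\int_{Q_{\rm b}}\theta^2\big(\tau^4|y|^2+\tau^2|\nabla y|^2+\tau^2|y|^4\big)\le C\cB .
\end{equation}

\medskip
{\it Step 2. The weight of the bad cells.} We claim that for $R\ge R(\delta)$ and large $\lambda$,
\begin{equation}\label{bad2}
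\cB\le CR^{n+4}e^{-4p_0R}N+C_{R,\delta}\,\cR,
\end{equation}
with $C$ independent of $R$ and $\delta$. By \eqref{sum}, it suffices to bound the sum of $m_k$ over bad $k$. The indices with $\int_{D_8}|f_k|^2\ge\delta^2/2$ contribute at most $C_\delta\|\theta f\|^2$. For the others,
\begin{equation}\label{conc}
\int_{D_8}|y_k|^2\ge\delta^2/2 .
\end{equation}
Then $1\le C_\delta\int_{D_8}|y_k|^4$, so those with $x_k\in\omega_1$ contribute at most $C_\delta\cO(y)$.

Suppose that \eqref{conc} holds and $x_k\notin\omega_1$. If $j=2$, suppose also that $\dist(x_k,\Gamma_1)\ge8Rr_k$. Let $p_k=\nabla\psi(x_k)$ and $E_k=(-25R^2,25R^2)\times B_R(3Rp_k/|p_k|)$. We show that, for some $\e_3>0$ independent of $R$ and $\delta$,
\begin{equation}\label{cost}
\int_{D_{5R}}|f_k|^2+\int_{E_k}|y_k|^4\ge\e_3R^{-2}.
\end{equation}
Let $u(s,\xi)=Ry_k(R^2s,R\xi)$. This scaling multiplies the two integrals by $R^{4-n}$ and $R^{2-n}$. If \eqref{cost} fails with $\e_3$ small, Lemmas \ref{prop} and \ref{eps} give $\|u\|_{L^\infty_tL^6_x(D_1)}\le C$. Then
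\[
\int_{D_8}|y_k|^2=R^n\int_{D_{8/R}}|u|^2\le CR^{n/3-2}\le C/R,
\]
which contradicts \eqref{conc} for $R\ge R(\delta)$.

On $E_k$ we have $\Lambda_k\ge2p_0R-1$ for large $\lambda$. By \eqref{slow} and \eqref{fold},
\[
\theta(z_k)^2\le Ce^{-4p_0R}\,\theta(\hat z)^2\qquad\text{for }z\in\Phi_k(E_k).
\]
Multiply \eqref{cost} by $R^2m_k$ and sum, using \eqref{overlap} and \eqref{sum}. These indices contribute at most $C_R\|\theta f\|^2+CR^{n+4}e^{-4p_0R}N$.

It remains to consider $j=2$ and $\dist(x_k,\Gamma_1)<8Rr_k$. Let $u$ be $y1_\Omega$, rescaled around $z_k$ with $r=8Rr_k$. In $B_5$ the rescaled boundary is nearly flat, comes from $\Gamma_0$, and meets $B_1$. Thus $u$ vanishes for all times on a unit ball contained in $B_4$. On the other hand, \eqref{conc} gives $\int_{D_4}|u|^2\ge1/C_{R,\delta}$. By Lemma \ref{prop} with $L=\Delta$, we must have $\|\cF u\|_{L^2_tH^{-1}_x(D_5)}\ge1/C_{R,\delta}$. Since $\cF(y1_\Omega)=f1_\Omega+a\,\partial_\nu y\,d\Gamma$, the trace theorem yields
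\[
m_k\le C_{R,\delta}\Big(m_k\int_{D_{40R}}|f_k|^2+\int_{\Sigma_0\cap D_{40Rr_k}(z_k)}\theta^2\tau|\partial_\nu y|^2\Big).
\]
These terms sum to at most $C_{R,\delta}\cR$. This proves \eqref{bad2}.

\medskip
{\it Step 3. Removing the bad cells.} Take $0\le\phi\in C_c^\infty(D_{3/2})$ equal to $1$ on $D_1$. On $(0,T)\times\overline\Omega$ put
\[
\phi_k(t,x)=\phi\big(\Phi_k^{-1}(t,x)\big)+\phi\big(\Phi_k^{-1}(t,x^*)\big),\qquad
\chi=\sum_{k\text{ good}}\phi_k\Big/\sum_k\phi_k,
\]
where the second term of $\phi_k$ is taken to be zero away from $\Gamma$. Each $\phi_k$ is supported in $D_{3r_k}(z_k)$ and has zero normal derivative on $\Sigma$. Hence $0\le\chi\le1$, $\partial_\nu\chi=0$, $|\nabla\chi|\le C\tau$ and $|\chi_t|+|\nabla^2\chi|\le C\tau^2$. Moreover, $1-\chi$ and its derivatives vanish in $Q\setminus Q_{\rm b}$.

Let $w=\chi y$. By \eqref{good1}, $w\in\cW$ and $\|w\|_*\le C\delta$. Also $\cO(w)\le\cO(y)$, and
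\[
\cP w=\chi f-\gamma\chi|y|^2y+(\cP\chi)y-2a\nabla\chi\cdot\nabla y .
\]
From \eqref{good2}, \eqref{sum} and \eqref{bad1} we get
\begin{equation}\label{Pw}
\|\theta\cP w\|^2\le C(\cR+N+\cB).
\end{equation}

\medskip
{\it Step 4. The energy part.} Proposition \ref{quartic}, \eqref{Pw} and \eqref{bad1} give
\[
N\le\int_Q\theta^2\tau^2|w|^4+C\cB\le C\delta^2N+C\cB+C\cR,
\]
with $C$ independent of $\delta$. Fix $\delta$ with $C\delta^2\le\frac14$. Then fix $R$ so large that \eqref{bad2} yields $C\cB\le\frac14N+C_{R,\delta}\cR$. Neither choice depends on $\mu$. Since $N<\infty$, we conclude that
\begin{equation}\label{NB}
N+\cB\le C\cR .
\end{equation}
By Lemma \ref{lin} and \eqref{Pw}, $\mu\cI(w)\le C\cR$. Since $y=w$ off $Q_{\rm b}$ and $\mu\le\tau$,
\[
\cE(y)=\mu\int_Q\theta^2\big(\tau^3|y|^2+\tau|\nabla y|^2\big)+N\le\mu\cI(w)+C\cB+N\le C\cR .
\]

\medskip
{\it Step 5. The higher order part.} Note that $(\lambda\varphi)^{-1}=\mu/\tau\le1$. By \eqref{good2}, the part of $\cH(y)$ over $Q\setminus Q_{\rm b}$ is at most $C(\mu\cI(w)+N+\|\theta f\|^2)$. Under Condition \ref{R}, Lemma \ref{univ} bounds the part over $Q_{\rm b}$ by $C\cB$. By \eqref{NB}, $\cH(y)\le C\cR$. \qed

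\section{Proof of Theorems \ref{T3} and \ref{T4}}\label{s4}

Theorem \ref{T4}(i) is contained in (S), so let $n=3$. We shall use the elementary inequality
\begin{equation}\label{mono}
\Re\big[\gamma\big(|v+d|^2(v+d)-|v|^2v\big)\bar d\,\big]\ge\tfrac12|d|^4-C|v|^2|d|^2,\qquad v,d\in\mathbb C .
\end{equation}
Since $W\subset L^2_tL^\infty_x$, \eqref{mono} and Gronwall's lemma give weak--strong uniqueness: a solution in $W$ coincides with every solution in $C_tL^2_x\cap L^2_tH^1_x\cap L^4$ that has the same data.

\begin{lemma}\label{cut}
If Condition \ref{R} fails, there is a compactly supported $y\in C_tL^2_x\cap L^2_tH^1_x\cap L^4$ on $\R^{1+3}$ with $\cF y\in C_c^\infty$. It is smooth off a nonempty compact set $S_0$, and it is not in $L^4_tL^6_x$ near any point of $S_0$.
\end{lemma}

\begin{proof}
Let $(t_0,x_0)$ belong to the singular set $S$ of a weak solution $u$. By (S), the images of $S$ under $(t,x)\mapsto t$ and $(t,x)\mapsto|x-x_0|$ have measure zero. So there is a small cylinder around $(t_0,x_0)$ whose whole boundary avoids $S$. The part $S_0$ of $S$ inside it is compact. Let $y=\chi u$, where $\chi$ is supported in the cylinder and equals $1$ near $S_0$. The last assertion follows from \eqref{sing} and from $r^{-3}\int_{D_r(z)}|y|^2\le C\|y\|^2_{L^4_tL^6_x(D_r(z))}$.
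\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $y$ from Lemma \ref{cut}, and let $f=\cF y$. Shrinking the support by a factor $r$, by the scaling of the equation, multiplies $\|f\|_{L^1_tL^2_x}$ by $r^{1/2}$. We may thus assume that $y$ is supported in $(T/4,T/2)\times\Omega$ and that $\|f\|_{L^1_tL^2_x}$ is as small as we wish.

(i) The weights are bounded below on the support of $y$. We check that finiteness of any of the four terms would give $y\in L^4_tL^6_x$. This is clear for $|y|^6$. If $|y||\nabla y|\in L^2$, then $|y|^2\in L^2_tH^1_x$, so $y\in L^4_tL^{12}_x$. If $\Delta y\in L^2$ or $y_t\in L^2$, then for almost every $t$ we have, respectively,
\[
\|\nabla y\|^2\le\|y\|\,\|\Delta y\|\qquad\text{or}\qquad\|\nabla y\|^2\le\|y\|\,(\|y_t\|+\|f\|).
\]
In either case $y\in L^4_tH^1_x$.

(ii) Suppose that \eqref{main2} holds for admissible functions in $W(Q)$. Let $X$ be the space of $v\in W(Q)$ with $v(0)=0$ and the given boundary condition. Let
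\[
J=\{s\in[0,1]:\ sf\in\cF(X)\}.
\]
The derivative of $\cF:X\to L^2(Q)$ is $\cP$ plus a real-linear potential in $L^\infty_tL^3_x$, hence an isomorphism. So $J$ is relatively open, and it contains $0$.

Let $\cF v=sf$ with $v\in X$. By the energy identity, $v=0$ for $t\le T/4$, and
\[
\sup_t\|v(t)\|^2+\int_Q(|\nabla v|^2+|v|^4)\le C\|f\|^2_{L^1_tL^2_x}.
\]
Hence \eqref{main2} bounds $v$ in $L^6((T/4,3T/4)\times\Omega)$, uniformly in $s$. For $t\ge T/2$, the function $Y=\|v\|^2_{H^1}$ satisfies $Y'\le CY^3$. It is small at some time in $(T/2,3T/4)$, so $Y\le1$ on $[3T/4,T]$. Thus $v$ is bounded in $L^6(Q)$, and then in $X$, uniformly in $s$. It follows that $J$ is closed, and so $1\in J$. Weak--strong uniqueness gives $y\in X$, which contradicts (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}{\rm(ii)}]
We follow the a priori estimates of \cite{DGL}. Suppose that Condition \ref{R} fails. Take $y$ from Lemma \ref{cut}, put $f=\cF y$, and let $t_*$ be the first time in $S_0$. It suffices to bound $\|y(t)\|_{H^1}$ for $t<t_*$. Indeed, local existence in $H^1(\R^3)$ and weak--strong uniqueness then give $y\in L^\infty_tH^1_x$ beyond $t_*$, a contradiction.

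For $q=1,2$ and $t<t_*$, let $Z_q=\int\nabla y\cdot\nabla(|y|^q\bar y)\,dx$. Writing $\bar y\nabla y/|y|=X_1+iX_2$, the integrand is $|y|^q\big((q+1)|X_1|^2+|X_2|^2+iqX_1\cdot X_2\big)$. Hence
\[
|\Im Z_1|\le\frac{\Re Z_1}{2\sqrt2},\qquad|\Im Z_2|\le\frac{\Re Z_2}{\sqrt3}.
\]

If $|b|\le2\sqrt2$, then $\Re(aZ_1)\ge0$, and so $\frac13\frac d{dt}\|y\|_{L^3}^3+\|y\|_{L^5}^5\le\int|f||y|^2$. Therefore $\|y\|_{L^5}^5$ is integrable up to $t_*$. Testing the equation with $-\Delta y$ and using
\[
\int|y|^2|\nabla y|^2\le C\|y\|_{L^5}^2\|\nabla y\|^{4/5}\|\Delta y\|^{6/5},
\]
we get $\frac d{dt}\|\nabla y\|^2\le C\|y\|_{L^5}^5\|\nabla y\|^2+C\|f\|^2$. This gives the required bound.

If $1+bc+\sqrt3|b-c|>0$, there is $k>0$ with
\begin{equation}\label{k}
|k^2b-c|-\sqrt3(k^2+1)<4k .
\end{equation}
For $bc>0$, take $k^2=c/b$. For $bc\le0$, \eqref{k} reads $(|b|-\sqrt3)k^2-4k+|c|-\sqrt3<0$, and the hypothesis reads $(|b|-\sqrt3)(|c|-\sqrt3)<4$, so such a $k$ exists. Now
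\begin{align*}
\frac d{dt}\Big(\frac12\|\nabla y\|^2+\frac{k^2}4\|y\|_{L^4}^4\Big)={}&-\|\Delta y\|^2-k^2\|y\|_{L^6}^6-\Re\big((k^2a+\bar\gamma)Z_2\big)\\
&+\Re\big(f,-\Delta y+k^2|y|^2y\big).
\end{align*}
The third term on the right is at most $\frac12\big(|k^2b-c|-\sqrt3(k^2+1)\big)|Z_2|$, and $2k|Z_2|\le\|\Delta y\|^2+k^2\|y\|_{L^6}^6$. By \eqref{k}, the right-hand side is at most $C\|f\|^2$.
\end{proof}

For part (iii) we use the profile equation
\begin{equation}\label{ode}
(1-i\epsilon)\Big(U''+\frac2\xi U'\Big)+i\kappa(\xi U'+U)-U+(1+i\delta)|U|^2U=0,\qquad\xi>0 .
\end{equation}
If $U$ solves \eqref{ode} with $U'(0)=0$ and $\epsilon,\delta,\kappa>0$, then
\begin{equation}\label{ss}
u(t,x)=\sqrt\delta\,(-2\kappa t)^{-\frac12-\frac i{2\kappa}}\,U\Big(\frac{\sqrt\epsilon\,|x|}{\sqrt{-2\kappa t}}\Big),\qquad t<0,
\end{equation}
solves $\cF u=0$ with $b=1/\epsilon$ and $c=-1/\delta$. We quote the following computer-assisted result for $\delta=0$. It is Case II of \cite[Sections 2, 4, 6 and 7]{DF}, where the invertibility of the Jacobian is part of the interval Newton verification of the zero.

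\begin{lemma}[Dahne--Figueras]\label{df}
Let $\delta=0$. There are $\epsilon,\xi_1>0$, $\sigma\in[0,1)$ and $P_0\in(0,\infty)\times\mathbb C\times(0,\infty)$ such that the following holds for $P=(q_0,q_1,\kappa)$ near $P_0$. Equation \eqref{ode} has a solution $U_0$ on $[0,\xi_1]$ with $U_0(0)=q_0$ and $U_0'(0)=0$. It has a solution $U_\infty$ on $[\xi_1,\infty)$, parametrized by $(q_1,\kappa)$, with $|U_\infty|\le C\xi^{\sigma-1}$ uniformly in $P$. The matching map
\[
G(P)=(U_0-U_\infty,\ U_0'-U_\infty')(\xi_1)\in\mathbb C^2
\]
is $C^1$, vanishes at $P_0$, and has an invertible real Jacobian there.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T4}{\rm(iii)}]
We show that the zero persists for small $\delta>0$. The persistence of nondegenerate profiles was already observed in \cite[Section 2]{PS}. With $U=\xi^{-1-i/\kappa}Z$, equation \eqref{ode} becomes $(\varpi Z')'=\varpi\xi^{-2}H(Z)$, where
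\[
\varpi=\xi^{-2i/\kappa}\exp\frac{i\kappa\xi^2}{2(1-i\epsilon)},\qquad
H(Z)=\Big(\frac1{\kappa^2}-\frac i\kappa\Big)Z-\frac{1+i\delta}{1-i\epsilon}|Z|^2Z .
\]
Since $|\varpi|$ is a decaying Gaussian, every polynomially bounded solution satisfies
\begin{equation}\label{Zp}
Z'(\xi)=-\varpi(\xi)^{-1}\int_\xi^\infty\varpi(s)s^{-2}H(Z(s))\,ds .
\end{equation}
Thus $|Z|\le C\xi^\sigma$ implies $|Z'|\le C\xi^{3\sigma-3}$. Apply this to $U_\infty$. As $\sigma<1$, finitely many iterations show that $Z$ is bounded and $|Z'|\le C\xi^{-3}$, uniformly in $P$. So $Z$ has a limit $Z_\infty(P)$ at infinity, which is continuous in $P$.

For $|\delta|\le1$, integrate \eqref{Zp} from infinity with the value $Z_\infty(P)$. The resulting integral equation is a contraction on a fixed large ball of $C_b([\xi_2,\infty))$ if $\xi_2$ is large, since its Lipschitz constant is $O(\xi_2^{-2})$. Its solution is continuous in $(P,\delta)$, and gives $U_\infty$ when $\delta=0$. For $(P,\delta)$ near $(P_0,0)$, this solution extends down to $\xi_1$, and $U_0$ also persists, by continuous dependence.

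We obtain a continuous matching map $G(P,\delta)$ with $G(\cdot,0)=G$. By Lemma \ref{df}, $G$ has Brouwer degree $\pm1$ near $P_0$. So for all small $\delta>0$, \eqref{ode} has a solution with $U(0)>0$, $U'(0)=0$, $|U|\le C\langle\xi\rangle^{-1}$ and $|U'|\le C\langle\xi\rangle^{-2}$.

The function \eqref{ss} then lies in $L^\infty_tL^2_x\cap L^2_tH^1_x$ on $(-1,0)\times B_1$, and converges in $L^2(B_1)$ as $t\uparrow0$. Continue it to $t>0$ by a Galerkin weak solution of the Dirichlet problem in $B_1$. The result is a weak solution in $D_1$ that is unbounded near the origin. This proves (iii) with $b_0=1/\epsilon$.
\end{proof}

\section{Conditional stability}\label{s5}

We finish with the state observation problem. Let
\[
u_1,u_2\in C([0,T];L^2(\Omega))\cap L^2(0,T;H^1(\Omega))\cap L^4(Q)
\]
solve $\cF u=0$ in $Q$, with the same Dirichlet data or the same Neumann data. For $0<\e<T/2$, put $Q_\e=(\e,T-\e)\times\Omega$.

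\begin{theorem}\label{T5}
Let $b,c\in\R$. If $|u_2|\le M$ in $Q$, then
\begin{equation}\label{stab}
\int_{Q_\e}\big(|u_1-u_2|^2+|\nabla(u_1-u_2)|^2\big)dxdt\le C_{\e,M}\int_{Q_\omega}|u_1-u_2|^2dxdt .
\end{equation}
If Condition \ref{R} holds and the boundary data vanish, then no bound on $u_2$ is needed, and the constant is independent of both solutions.
\end{theorem}

\begin{remark}
The solution $u_1$ may be arbitrarily large, and even singular. The corresponding statement \cite[Theorem 4.1]{DLZ} assumes only $u_2\in L^\infty(0,T;L^6(\Omega))$, but it requires \eqref{old} and has an additional quartic observation term.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T5}]
The difference $y=u_1-u_2$ is admissible, and $|\cF y|\le C(M|y|^2+M^2|y|)$. Apply \eqref{main1} with an observation set $\omega'\Subset\omega$ and $\mu=\mu_1$. For $\lambda$ large in terms of $M$, the term with $\cF y$ is absorbed by $\cE_1(y)$. Fix such a $\lambda$. The left-hand side of \eqref{stab} is then at most
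\[
C_{\e,M}\int_{(0,T)\times\omega'}\big(|y|^2+t(T-t)|y|^4\big).
\]
Let $\chi\in C_c^\infty(\omega)$ equal $1$ on $\omega'$. Testing the difference of the two equations with $t(T-t)\chi^2y$ and using \eqref{mono}, we get $\int_Qt(T-t)\chi^2|y|^4\le C_M\int_{Q_\omega}|y|^2$. This proves \eqref{stab}.

If the boundary data vanish, $\tilde u_2$ solves \eqref{ext} with $\tilde f=0$. Under Condition \ref{R}, Lemma \ref{univ}, applied at a fixed small scale, gives $\|u_2\|_{L^\infty_tL^6_x(Q_{\e/4})}\le C_\e$. Duhamel's formula and the bound $\|e^{ta\Delta}\|_{L^2(\Omega)\to L^\infty(\Omega)}\le Ct^{-n/4}$ for $0<t\le T$ then give $|u_2|\le C_\e$ in $Q_{\e/2}$. It remains to apply the first part on the interval $(\e/2,T-\e/2)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.

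\bibitem{CMM} N. Carre\~no, A. Mercado and R. Morales, Local null controllability of a cubic Ginzburg--Landau equation with dynamic boundary conditions, arXiv:2301.03429.

\bibitem{DF} J. Dahne and J.-L. Figueras, Self-similar singular solutions to the nonlinear Schr\"odinger and the complex Ginzburg--Landau equations, arXiv:2410.05480.

\bibitem{DS} J. Dahne and V. \v Sver\'ak, Non-uniqueness for the complex Ginzburg--Landau equation, arXiv:2609.08985.

\bibitem{DGL} C. R. Doering, J. D. Gibbon and C. D. Levermore, Weak and strong solutions of the complex Ginzburg--Landau equation, \emph{Phys. D} 71 (1994), 285--318.

\bibitem{DLZ} F. Dou, Z. Liao and X. Zhu, Global Carleman estimate and state observation problem for Ginzburg--Landau equation, arXiv:2211.15887. Journal version, with X. Fu: \emph{SIAM J. Control Optim.} 61 (2023). Our citations refer to the arXiv version.

\bibitem{DuLZ} Y. Duan, B. Liu and C. Zhang, A logarithmic convexity approach to quantitative unique continuation for the complex Ginzburg--Landau operator, arXiv:2607.04715.

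\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak, $L_{3,\infty}$-solutions of the Navier--Stokes equations and backward uniqueness, \emph{Russian Math. Surveys} 58 (2003), 211--250.

\bibitem{Fu} X. Fu, Null controllability for the parabolic equation with a complex principal part, \emph{J. Funct. Anal.} 257 (2009), 1333--1354.

\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov, \emph{Controllability of Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{Lin} F.-H. Lin, A new proof of the Caffarelli--Kohn--Nirenberg theorem, \emph{Comm. Pure Appl. Math.} 51 (1998), 241--257.

\bibitem{PS} P. Plech\'a\v c and V. \v Sver\'ak, On self-similar singular solutions of the complex Ginzburg--Landau equation, \emph{Comm. Pure Appl. Math.} 54 (2001), 1215--1242.

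\bibitem{RZ} L. Rosier and B.-Y. Zhang, Null controllability of the complex Ginzburg--Landau equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 649--673.

\bibitem{Yan} X. Yan, Partial regularity of suitable weak solutions of complex Ginzburg--Landau equations, \emph{Comm. Partial Differential Equations} 24 (1999), 2263--2280.
\end{thebibliography}
\end{document}
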